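\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
\Large\textbf{Modular units and small period lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
We give a short proof of Brunault's finiteness theorem for elliptic curves over $\Q$ parametrized by modular units. With finitely many exceptions, the period lattice of an elliptic curve is so small that, by Rouché's theorem, a punctured neighbourhood of the cusp $\infty$ already maps onto the whole curve. No estimate for the modular degree is needed. The method also applies to units of arbitrary level, and it gives an explicit bound for the discriminant.

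\vspace{.5cm}

A modular unit is a function on a modular curve with no zeros or poles outside the cusps. When two such functions generate the function field of an elliptic curve $E$, the regulator formula of \cite{zudilin} can sometimes be used to express a Mahler measure in terms of $L(E,2)$. This led Zudilin to ask which curves have such generators. Brunault \cite{brunault} proved that over $\Q$ they are finite in number.

Brunault's proof, the only one we know of, compares two estimates for the degree of a modular parametrization of level $N$. If some fibre consists of cusps, then the Riemann--Hurwitz formula and the genus of $X_1(N)$ bound the degree from above. The bound is transferred to $X_0(N)$ by means of optimal curves and Mazur's torsion theorem. For large $N$ it contradicts Watkins' lower bound $\gg N^{7/6-\varepsilon}$ \cite{watkins}, which rests on the theorem of Goldfeld, Hoffstein and Lieman excluding Siegel zeros of symmetric square $L$-functions.

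We show instead that every fibre contains a point which is not a cusp, by solving one equation in the disc $|q|<1/6$. This requires none of the tools just listed. The arithmetic inputs are Hasse's bound and the integrality of the Manin constant. Playing this integrality against the size of the period lattice is a familiar idea in estimates for the modular degree (see \cite{silverman} and \cite[\S\S 1--2]{watkins}). The new step is to apply it to the image of the parametrization.

The whole proof is in Section \ref{finiteness}. The rest of the note contains complements: units of arbitrary level and an explicit bound in Section \ref{landau}, and two remaining questions in Section \ref{questions}.

\section{The finiteness theorem}\label{finiteness}

Elliptic curves are counted up to isomorphism over $\Q$. We use the model of $X_1(N)$ over $\Q$ on which the cusp $\infty$ is rational. The Fricke involution identifies it with the model on which $0$ is rational and takes cusps to cusps, so this choice does not affect the statements.

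\begin{definition}[{\cite[\S 1]{brunault}}]\label{def}
An elliptic curve $E/\Q$ of conductor $N$ is \emph{parametrized by modular units} if $\Q(E)\cong\Q(u,v)$ for some $u,v\in\mathcal{O}(Y_1(N))^\times$.
\end{definition}

\begin{thm}[Brunault]\label{thm finite}
The elliptic curves over $\Q$ parametrized by modular units form a finite set.
\end{thm}

For such a curve, the inclusion $\Q(u,v)\subset\Q(X_1(N))$ defines a non-constant morphism $\varphi:X_1(N)\to E$ over $\Q$. One of the two units is $\varphi^*g$ with $g\in\Q(E)$ non-constant. As $\varphi^*g$ is regular on $Y_1(N)$, a pole of $g$ cannot belong to $\varphi(Y_1(N)(\C))$. So it is enough to prove the next statement.

\begin{thm}\label{thm onto}
All but finitely many elliptic curves $E/\Q$ have the following property: if $N$ is the conductor of $E$, then every non-constant morphism $\varphi:X_1(N)\to E$ over $\Q$ maps $Y_1(N)(\C)$ onto $E(\C)$.
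\end{thm}

The exceptional curves have bounded conductor. Hence Theorem \ref{thm onto} also gives the stronger result of \cite[\S 1]{brunault}, that $\varphi^*\Q(E)\cap\mathcal{O}(Y_1(N))=\Q$ for large $N$.

Fix a global minimal Weierstrass equation of $E$, with invariant differential $\omega_E$ and with the usual invariants $c_4,c_6,\Delta_E\in\Z$. Let $\Lambda_E$ be the period lattice of $\omega_E$, and identify $E(\C)$ with $\C/\Lambda_E$ so that $\omega_E=dz$. We need one lemma. It is a variant of the classical finiteness of elliptic curves of bounded Faltings height (compare \cite{silverman}).

\begin{lem}\label{lem lattice}
Let $r>0$. For all but finitely many $E/\Q$, the lattice $\Lambda_E$ has a basis $(\lambda_1,\lambda_2)$ with $|\lambda_1|,|\lambda_2|<r$.
\end{lem}

\begin{proof}
Choose a basis for which $\xi=\lambda_2/\lambda_1$ lies in the standard fundamental domain: $\im\xi>0$, $|\re\xi|\leq 1/2$ and $|\xi|\geq 1$. In terms of the normalized modular forms $E_4$, $E_6$ and $\Delta$ of level one, we have
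\begin{equation}\label{invariants}
c_4=\Bigl(\frac{2\pi}{\lambda_1}\Bigr)^{4}E_4(\xi),\qquad
c_6=\Bigl(\frac{2\pi}{\lambda_1}\Bigr)^{6}E_6(\xi),\qquad
\Delta_E=\Bigl(\frac{2\pi}{\lambda_1}\Bigr)^{12}\Delta(\xi).
\end{equation}
If this basis is not as required, then $|\lambda_2|\geq r$, that is, $1/|\lambda_1|\leq|\xi|/r$. Therefore
\[
1\leq|\Delta_E|\leq(2\pi|\xi|/r)^{12}\,|\Delta(\xi)|.
\]
Since $\Delta(\xi)$ decays exponentially as $\im\xi\to\infty$, this confines $\xi$ to a compact set depending only on $r$. Then $1/|\lambda_1|$ is bounded too, and by \eqref{invariants} so are the integers $c_4$ and $c_6$. These two integers determine $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm onto}]
By Lemma \ref{lem lattice}, we may assume that $\Lambda_E$ has a basis with $|\lambda_1|,|\lambda_2|<1/20$. After a translation by a rational point, we may also assume that $\varphi(\infty)=0$.

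Let $\sum a_nq^n$ be the newform of $E$, where $q=e^{2\pi i\tau}$ and $a_1=1$. Hasse's bound gives $|a_n|\leq d(n)\sqrt n\leq 2n$, where $d(n)$ is the number of divisors of $n$. We have $\varphi^*\omega_E=c\sum a_nq^n\,dq/q$, and the Manin constant $c$ is a nonzero integer. (See \cite[Thm 1.6]{stevens} or \cite[\S 1]{cns}. The short proof of integrality is recalled in Lemma \ref{lem integral}.) Integrating from the cusp $\infty$, we find
\begin{equation}\label{param}
\varphi(\tau)=c\,G(q)\bmod\Lambda_E,\qquad G(q)=q+\sum_{n\geq2}\frac{a_n}{n}q^n.
\end{equation}

Let $P\in E(\C)$, and represent it by $z=s\lambda_1+t\lambda_2$ with $0<s,t\leq1$. Then $0<|z/c|<1/10$. On the circle $|q|=1/6$,
\[
\bigl|(G(q)-z/c)-q\bigr|<2\sum_{n\geq2}6^{-n}+\frac1{10}=\frac1{15}+\frac1{10}=|q|.
\]
By Rouché's theorem, $G(q_0)=z/c$ for some $q_0$ with $|q_0|<1/6$. Since $G(0)=0$ and $z\neq0$, we have $q_0\neq0$. Thus $q_0=e^{2\pi i\tau_0}$ for a point $\tau_0$ of the upper half-plane, and $\varphi(\tau_0)=P$.
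\end{proof}

This completes the proof of Theorem \ref{thm finite}.

\section{Arbitrary levels and an explicit bound}\label{landau}

Using Landau's theorem in place of Rouché's removes the need for any bound on the coefficients. We use it with Ahlfors' constant \cite{ahlfors}: \emph{if $F$ is holomorphic on the disc $|q-q_0|<\delta$ and $0<\rho<\delta|F'(q_0)|/2$, then the image of $F$ contains an open disc of radius $\rho$.}

Our first application concerns the variants of Definition \ref{def} proposed in \cite[\S 3]{brunault}. It shows that Theorem \ref{thm finite} still holds if $\Q(E)$ may be generated by any number of units on any curve $Y_1(M)$ over $\Q$.

\begin{thm}\label{thm level}
All but finitely many elliptic curves $E/\Q$ have the following property: for every $M\geq1$, every non-constant morphism $\varphi:X_1(M)\to E$ over $\Q$ maps $Y_1(M)(\C)$ onto $E(\C)$.
\end{thm}

As before, we may assume that $\varphi(\infty)=0$. Integrating the $q$-expansion of $\varphi^*\omega_E$ gives a non-constant holomorphic function $F$ on the open unit disc $D$, with $F(0)=0$ and $\varphi(\tau)=F(q)\bmod\Lambda_E$. The next lemma is the standard argument for the integrality of the Manin constant. It is found in \cite[Thm 1.6]{stevens} and \cite[Prop.~2]{edixhoven} (see also \cite[\S 3.2]{cln}), and \cite{cns} attributes the first observation of this integrality to Gabber.

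\begin{lem}\label{lem integral}
The first nonzero Taylor coefficient of $F$ is an integer.
\end{lem}

\begin{proof}
Generalized elliptic curves with an embedding of $\mu_M$ provide a smooth model $\mathcal X$ over $\Z$ of an open neighbourhood of $\infty$ in $X_1(M)$. The cusp $\infty$ extends to a section, and the Tate curve identifies the completion along this section with $\operatorname{Spf}\Z[[q]]$; see \cite[proof of Lemma 6.1.6]{ces}. By the Néron mapping property, $\varphi$ extends to a morphism from $\mathcal X$ to the Néron model of $E$, taking $\infty$ to the zero section. The completion along the zero section is $\operatorname{Spf}\Z[[T]]$, where $T=-x/y$ in the minimal equation. Hence $\varphi^*T\in q\Z[[q]]$. Since $z=T+O(T^2)$, the series $F$ and $\varphi^*T$ have the same leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm level}]
Write $F(q)=cq^m+\cdots$ with $m\geq1$ and $|c|\geq1$. There is a point $q_0$ with $|q_0|=1-1/m$ and $|F'(q_0)|\geq m/e$. This is clear if $m=1$. Otherwise it follows from Cauchy's inequality, because $(1-1/m)^{m-1}\geq1/e$. We apply Landau's theorem with $\delta=1/m$. As $2e<6$, we find that $F(D)$ contains an open disc $B$ of radius $1/6$. Let $w$ be its centre.

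By Lemma \ref{lem lattice}, we may assume that $\Lambda_E$ has a basis with $|\lambda_1|,|\lambda_2|<1/12$. Any $P\in E(\C)$ has a representative $z=w+s\lambda_1+t\lambda_2$ with $0<s,t\leq1$. Both $z$ and $z-\lambda_1$ lie in $B$, and at least one of them is nonzero. That one is a value of $F$ on $D\setminus\{0\}$, so $P\in\varphi(Y_1(M)(\C))$.
\end{proof}

Our second application makes Theorem \ref{thm finite} explicit.

\begin{pro}\label{pro bound}
If $E/\Q$ is parametrized by modular units in the sense of Definition \ref{def}, then $|\Delta_E|<5.3\cdot10^8$ and $|c_4|<1.1\cdot10^7$.
\end{pro}

\begin{proof}
Let $\varphi^*g$ be a non-constant modular unit as in Section \ref{finiteness}, with $\varphi(\infty)=0$. Since $g$ has both a zero and a pole, some point $P\neq0$ lies outside $\varphi(Y_1(N)(\C))$. The function $F=cG$ of \eqref{param} then omits the whole coset $P\subset\C$ on $D$. As $|F'(0)|\geq1$, Landau's theorem shows that this coset misses discs of every radius less than $1/2$.

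Choose $\lambda_1$ and $\xi$ as in the proof of Lemma \ref{lem lattice}, and put $\eta=\im\xi\geq\sqrt3/2$. The coset consists of parallel rows at distance $|\lambda_1|\eta$ from one another, with spacing $|\lambda_1|$ along each row. So every complex number is within $\frac12|\lambda_1|\sqrt{1+\eta^2}$ of it, and we obtain
\[
1/|\lambda_1|\leq\sqrt{1+\eta^2}.
\]
Since $e^{-2\pi\eta}<0.00434$, the product formula for $\Delta$ and the $q$-expansion of $E_4$ give $|\Delta(\xi)|\leq1.12\,e^{-2\pi\eta}$ and $|E_4(\xi)|\leq2.1$. By \eqref{invariants},
\[
1\leq|\Delta_E|\leq h(\eta),\qquad\text{where}\quad h(\eta)=1.12\,(2\pi)^{12}(1+\eta^2)^6e^{-2\pi\eta}.
\]
The function $h$ is decreasing, because $h'/h=12\eta/(1+\eta^2)-2\pi\leq6-2\pi$. Thus $|\Delta_E|\leq h(\sqrt3/2)<5.3\cdot10^8$. Moreover $h(7.5)<1$, so $\eta<7.5$ and
\[
|c_4|\leq2.1\,(2\pi)^4(1+7.5^2)^2<1.1\cdot10^7.\qedhere
\]
\end{proof}

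\section{Remaining questions}\label{questions}

We end with two questions from \cite{brunault} which the results above narrow down but do not settle.

\begin{question}
Which curves make up the finite set of Theorem \ref{thm finite}? Proposition \ref{pro bound} and the relation $c_4^3-c_6^2=1728\Delta_E$ give an explicit list of candidates. We have not tested them.
\end{question}

\begin{question}
Does this set grow when units of all levels are allowed? By Theorem \ref{thm level}, it can gain at most finitely many curves.
\end{question}

\end{document}
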